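\documentclass[journal, draftcls, onecolumn]{IEEEtran}
\usepackage{amssymb,amsmath,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\mi}{\mathcal{I}}
\newcommand{\mk}{\mathcal{K}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\bR}{\mathbf{R}}

\begin{document}

\title{A Short Proof of the Capacity Theorem for the Energy Harvesting Gaussian MAC}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Inan, Shaviv and \"Ozg\"ur expressed the capacity region of the energy harvesting Gaussian multiple access channel (MAC) with finite batteries as a limit of $n$-letter mutual information regions. We give a short, self-contained proof that treats receivers with and without energy arrival information together. It uses Markov's inequality, the law of large numbers and Fano's inequality. It needs no typical sets, no earlier coding theorem and no lemma on convergence of regions. We also show by an example that the limit in the theorem has to be understood in the topological sense.
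\end{abstract}

\section{Introduction}

A sensor that runs on harvested energy can spend only what it has already collected and stored. The signals available to it therefore depend on a random supply and on all of its earlier transmissions. When several such sensors report to one access point, they form a multiple access channel whose input constraints are random and have memory.

Inan, Shaviv and \"Ozg\"ur \cite[Theorem 1]{ISO} found the capacity region of this channel for any number of users, any finite battery sizes, and i.i.d.\ arrivals with any dependence across users. In this paper we reprove their theorem in the same generality. We keep their use of Shannon strategies, independent blocks and Fano's inequality, and simplify the argument in three places. First, achievability in \cite{ISO} appeals to the joint typicality coding theorem for a memoryless $K$-user MAC with continuous alphabets. Here that theorem is replaced by one application of Markov's inequality to a sum of likelihood ratios, followed by the law of large numbers. Second, the converse in \cite{ISO} introduces a sequence of enlarged regions, estimates their Hausdorff distance from the original ones, and applies a convergence lemma from \cite{PWC}. We scale down the rate tuple instead, and all three steps disappear. Third, we run a single argument for both kinds of receiver. The only step particular to the informed receiver is a correspondence between strategies and causal input distributions, which is asserted in \cite{ISO} and proved here. The whole proof is in Appendix~\ref{app:capacity}.

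The closest earlier work, apart from \cite{ISO}, is the single-user theorem of Shaviv, Nguyen and \"Ozg\"ur \cite{SNO}, from which the block construction comes. Deterministic arrivals were treated before that by Jog and Anantharam \cite{JA}. Strategies are due to Shannon \cite{Shannon} and were applied to finite batteries by Mao and Hassibi \cite{MH}. The tools we substitute are also known. Our error estimate is a relaxation of the random coding union bound of Polyanskiy, Poor and Verd\'u \cite{PPV}; multiple access versions appear in \cite{SMG,LE}, and \cite{SMG} combines them with Markov's inequality. Threshold decoding gives another route that avoids typical sets, developed by Han \cite{Han} and written out for $K$ users by Han and Yagi \cite{HY}. Our passage from causal distributions to random strategies is the usual conversion of a behavior strategy into a mixed strategy \cite{Kuhn}. None of these results is assumed below.

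\section{System Model}

We follow the notation of \cite{ISO}. The users form the set $\mk=\{1,\ldots,K\}$. We write $X_i^n=(X_{i1},\ldots,X_{in})$ and, for $\mi\subseteq\mk$, $X_\mi^n=(X_i^n)_{i\in\mi}$. Rate tuples $\bR=(R_1,\ldots,R_K)$ are nonnegative, and $R(\mi)=\sum_{i\in\mi}R_i$. Logarithms are binary.

At time $t$ the channel produces
\[
Y_t=X_{1t}+\cdots+X_{Kt}+N_t,
\]
where the $N_t$ are independent standard Gaussian variables. User $i$ has a battery of size $\bar B_i<\infty$ and harvests energy $E_{it}$ from a finite set $\mathcal E_i\subseteq[0,\bar B_i]$. The vectors $(E_{1t},\ldots,E_{Kt})$ are i.i.d.\ in $t$, with an arbitrary joint law. The batteries start empty, $B_{i0}=X_{i0}=0$, and the inputs must obey
\begin{equation}\label{eq:battery}
|X_{it}|^2\le B_{it},\qquad
B_{it}=\min\{B_{i(t-1)}-|X_{i(t-1)}|^2+E_{it},\ \bar B_i\}.
\end{equation}
Each user sees its own arrivals causally. The receiver sees
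\[
Z_t=\begin{cases}
Y_t & \text{in the case Tx},\\
(Y_t,E_{1t},\ldots,E_{Kt}) & \text{in the case TxRx}.
\end{cases}
\]

In a code of length $n$ and rate $\bR$, the message $W_i$ is uniform on $\lceil 2^{nR_i}\rceil$ values. The $K$ messages, the arrival process and the noise are mutually independent. The input $X_{it}$ is a function of $(W_i,E_i^t)$, and \eqref{eq:battery} must hold for every message and every arrival sequence. The decoder estimates $W_\mk$ from $Z^n$, with average error probability $P_e^{(n)}$. We call $\bR$ achievable if there are such codes with $P_e^{(n)}\to0$ as $n\to\infty$. The closure of the achievable set is the capacity region, written $\mathcal C^{\text{Tx}}$ or $\mathcal C^{\text{TxRx}}$. We drop the superscript in statements that apply to both cases.

\section{Equivalent Channel Model}

A \emph{strategy} of length $n$ for user $i$ is a finite table of real numbers
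\[
u_i^n=\big(u_{it}(e_i^t):\ 1\le t\le n,\ e_i^t\in\mathcal E_i^t\big),
\]
which lists the symbol to be sent after each arrival history. Let $u_i^n(e_i^n)\in\mathbb R^n$ be the input sequence it produces from the arrivals $e_i^n$. The strategy is \emph{admissible} if this sequence satisfies \eqref{eq:battery} for every $e_i^n$. An encoder is thus an assignment of an admissible strategy to each message.

Let $\varphi$ be the standard Gaussian density on $\mathbb R^n$. When the users play $u_\mk^n$, the observation $Z^n$ has a density $p(z^n|u_\mk^n)$. In the case TxRx it is
\begin{equation}\label{eq:density}
p(y^n,e_\mk^n|u_\mk^n)=P_{E_\mk^n}(e_\mk^n)\,
\varphi\Big(y^n-\sum_{i\in\mk}u_i^n(e_i^n)\Big),
\end{equation}
and in the case Tx it is the sum of \eqref{eq:density} over $e_\mk^n$. Random strategies are always drawn independently of the arrivals and the noise.

\section{Channel Capacity}

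Let $\mathcal P_i^n$ be the set of probability laws on the admissible strategies of length $n$ for user $i$. Let $\mathcal Q_i^n$ be the set of causally conditioned laws
\[
P_{X_i^n\|E_i^n}=\prod_{t=1}^nP_{X_{it}|X_i^{t-1},E_i^t}
\]
under which \eqref{eq:battery} holds almost surely for every arrival sequence. The $n$-letter regions are
\begin{align}
\mathcal R_n^{\text{Tx}}&=\bigcup\Big\{\bR:\ R(\mi)\le\tfrac1n
I(U_\mi^n;Y^n|U_{\mi^c}^n)\ \text{ for all }\mi\subseteq\mk\Big\},
\label{eq:RTx}\\
\mathcal R_n^{\text{TxRx}}&=\bigcup\Big\{\bR:\ R(\mi)\le\tfrac1n
I(X_\mi^n;Y^n|X_{\mi^c}^n,E_\mk^n)\ \text{ for all }\mi\subseteq\mk\Big\}.
\label{eq:RTxRx}
\end{align}
The first union runs over independent strategies $U_i^n$ with laws in $\mathcal P_i^n$. The second runs over products $P_{X_\mk^n|E_\mk^n}=\prod_iP_{X_i^n\|E_i^n}$ with factors in $\mathcal Q_i^n$.

Limits of regions are taken in the usual topological (Painlev\'e--Kuratowski) sense, as in \cite{PWC}. That is, $A=\lim A_n$ means that every point of $A$ is the limit of a sequence $a_n\in A_n$, and that every subsequential limit of points $a_n\in A_n$ lies in $A$.

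\begin{theorem}[{cf.\ \cite[Theorem 1]{ISO}}]\label{thm:main}
For the energy harvesting Gaussian MAC,
\[
\mathcal C^{\text{Tx}}=\lim_{n\to\infty}\mathcal R_n^{\text{Tx}},
\qquad
\mathcal C^{\text{TxRx}}=\lim_{n\to\infty}\mathcal R_n^{\text{TxRx}}.
\]
More precisely, in both cases:
\begin{itemize}
\item[(a)] $\mathcal R_n\subseteq\mathcal C$ for every $n$;
\item[(b)] if $\bR\in\mathcal C$ and $0\le\lambda<1$, then $\lambda\bR\in\mathcal R_n$ for all sufficiently large $n$.
\end{itemize}
\end{theorem}

The limit formulas follow at once from (a) and (b). By (b), the distance from any point of $\mathcal C$ to $\mathcal R_n$ tends to zero. By (a), subsequential limits stay in the closed set $\mathcal C$. We prove (a) and (b) in Appendix~\ref{app:capacity}.

The proof in \cite{ISO} rests on a lemma from \cite{PWC} about topological limits. The definition printed in \cite{ISO}, however, uses the set-theoretic lower and upper limits. For these, Theorem~\ref{thm:main} gives
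\begin{equation}\label{eq:sandwich}
\bigcup_{0\le\lambda<1}\lambda\mathcal C\ \subseteq\
\bigcup_{n\ge1}\bigcap_{m\ge n}\mathcal R_m\ \subseteq\
\bigcap_{n\ge1}\bigcup_{m\ge n}\mathcal R_m\ \subseteq\ \mathcal C,
\end{equation}
so both have closure $\mathcal C$. The next proposition shows that the closure cannot be omitted, and that the first inclusion in \eqref{eq:sandwich} can be an equality.

\begin{proposition}\label{prop:closure}
Let $K=1$ and $\bar B_1=2^{30}$, and let the arrivals be uniform on $\{0,\bar B_1\}$. In both cases, $\mathcal C$ is a compact interval $[0,C]$, while the two set-theoretic limits in \eqref{eq:sandwich} equal $[0,C)$.
\end{proposition}

The proposition is proved in Appendix~\ref{app:closure}. It is not used in the proof of Theorem~\ref{thm:main}.

\section{Conclusion}

We have derived both capacity formulas of \cite{ISO} from one random coding estimate and one use of Fano's inequality. Apart from bounding the inputs and permitting silence, the battery law enters only through the fact that leftover energy does no harm. The formulas remain multi-letter, and Proposition~\ref{prop:closure} shows that in general no finite $n$ yields the whole region.

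\appendices

\section{Channel Capacity}\label{app:capacity}

We prove parts (a) and (b) of Theorem~\ref{thm:main}, for both receivers at once, with the region
\begin{equation}\label{eq:Rn}
\mathcal R_n=\bigcup\Big\{\bR:\ R(\mi)\le\tfrac1n
I(U_\mi^n;Z^n|U_{\mi^c}^n)\ \text{ for all }\mi\subseteq\mk\Big\},
\end{equation}
where the union runs over independent admissible random strategies. In the case Tx this is \eqref{eq:RTx}. The last subsection shows that in the case TxRx it is \eqref{eq:RTxRx}.

\subsection{Achievability}

Fix $n$, a tuple $\bR\in\mathcal R_n$, and strategies $U_\mk^n$ for which it satisfies the inequalities in \eqref{eq:Rn}. Put $p(z^n|u_{\mi^c}^n)=\Ex\,p(z^n|U_\mi^n,u_{\mi^c}^n)$ and
\[
\imath_\mi=\log\frac{p(Z^n|U_\mk^n)}{p(Z^n|U_{\mi^c}^n)}.
\]
The inputs are bounded, so by \eqref{eq:density} $|\imath_\mi|$ is at most a constant times $1+\|Y^n\|$. Hence $\imath_\mi$ is integrable, with mean $I(U_\mi^n;Z^n|U_{\mi^c}^n)\ge nR(\mi)$.

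Let $0\le\lambda<1$. We construct a random code of length $m$ and rate $\lambda\bR$. For each message of user $i$, draw $k=\lfloor m/n\rfloor$ copies of $U_i^n$, with all draws independent. The user plays these in $k$ consecutive blocks, applying each to the arrivals of its own block, and is silent in the remaining slots. This is admissible: the update in \eqref{eq:battery} is nondecreasing in the previous battery level, so by induction the battery holds at least what it would hold had it been emptied before each block.

The decoder chooses a message tuple $w$ of largest likelihood $L(w)$, which is the product of the densities $p$ over the $k$ blocks. Let $\mathcal F$ consist of the transmitted tuple $W=W_\mk$, its codewords and the receiver's observation. Suppose that $w$ differs from $W$ exactly in the coordinates $\mi\ne\emptyset$. Its codewords outside $\mi$ are the transmitted ones, while those in $\mi$ keep their original product law given $\mathcal F$. Averaging over the latter gives
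\[
\Ex\bigg[\frac{L(w)}{L(W)}\,\bigg|\,\mathcal F\bigg]=2^{-S_\mi},
\]
where $S_\mi$ is the sum of the values of $\imath_\mi$ in the $k$ transmitted blocks. There are $\prod_{i\in\mi}(\lceil2^{m\lambda R_i}\rceil-1)$ such tuples $w$. This number is at most $2^{m\lambda R(\mi)}$, and it is zero if $R(\mi)=0$. An error requires $\sum_{w\ne W}L(w)/L(W)\ge1$, so Markov's inequality given $\mathcal F$ yields
\begin{equation}\label{eq:error}
\Ex\,P_e^{(m)}\le\Ex\min\Big\{1,\sum_{\mi:\,R(\mi)>0}2^{\,m\lambda R(\mi)-S_\mi}\Big\}.
\end{equation}

The transmitted strategies, the arrivals and the noise are i.i.d.\ across blocks. By the law of large numbers, $S_\mi/m$ converges in probability to $\Ex\,\imath_\mi/n\ge R(\mi)$. Since $\lambda<1$, each term of the sum in \eqref{eq:error} tends to zero in probability, and bounded convergence gives $\Ex\,P_e^{(m)}\to0$. For each $m$, some admissible codebook does at least as well as this average. Thus $\lambda\bR$ is achievable for every $\lambda<1$, and $\bR\in\mathcal C$. This proves (a).

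\subsection{Converse}

Let $\bR\in\mathcal C$ and $0\le\lambda<1$. Choose an achievable $\bR'$ so close to $\bR$ that $R'(\mi)>\lambda R(\mi)$ whenever $R(\mi)>0$. Take codes of rate $\bR'$ with $P_e^{(n)}\to0$, and let $U_i^n$ be the strategy assigned to $W_i$. These strategies are independent and admissible. Fano's inequality gives $H(W_\mk|Z^n)=o(n)$. Hence, by data processing,
\begin{align*}
nR'(\mi)\le H(W_\mi|U_{\mi^c}^n)
&=I(W_\mi;Z^n|U_{\mi^c}^n)+H(W_\mi|Z^n,U_{\mi^c}^n)\\
&\le I(U_\mi^n;Z^n|U_{\mi^c}^n)+o(n).
\end{align*}
For all large $n$, therefore, $\lambda\bR$ satisfies each inequality in \eqref{eq:Rn} for which $R(\mi)>0$. The others hold trivially. This proves (b).

\subsection{Energy Arrival Information at the Transmitters and the Receiver}

We first check that \eqref{eq:Rn} and \eqref{eq:RTxRx} range over the same input laws. For an admissible random strategy, the law of the first $t$ entries of $U_i^n(e_i^n)$ depends only on $e_i^t$. The laws of $U_i^n(e_i^n)$ therefore form an element of $\mathcal Q_i^n$. Conversely, given an element of $\mathcal Q_i^n$, fill in a table in order of increasing $t$: for each history $e_i^t$, draw $U_{it}(e_i^t)$ with fresh randomness from
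\[
P_{X_{it}|X_i^{t-1},E_i^t}\big(\,\cdot\,\big|\,U_i^{t-1}(e_i^{t-1}),e_i^t\big).
\]
Then $U_i^n(e_i^n)$ has the prescribed law for each of the finitely many $e_i^n$. In particular, the table is almost surely admissible. Drawing the users' tables independently gives the product law required in \eqref{eq:RTxRx}.

It remains to compare the mutual informations. Given $E_\mk^n$, the pairs $(U_i^n,X_i^n)$ are independent across users, and $X_i^n$ is a function of $U_i^n$. Since $U_\mk^n$ is independent of $E_\mk^n$,
\begin{align*}
I(U_\mi^n;Y^n,E_\mk^n|U_{\mi^c}^n)
&=I(U_\mi^n;Y^n|U_{\mi^c}^n,E_\mk^n)\\
&=h\Big(\sum_{i\in\mi}X_i^n+N^n\,\Big|\,E_\mk^n\Big)-h(N^n)
=I(X_\mi^n;Y^n|X_{\mi^c}^n,E_\mk^n).
\end{align*}
So the two regions coincide, and Theorem~\ref{thm:main} is proved. \hfill$\blacksquare$

\section{Necessity of the Closure}\label{app:closure}

We prove Proposition~\ref{prop:closure}, omitting the user index. Put $b=2^{30}$ and $c=\frac12\log(1+b)$. Let $V_n\le nc$ be the supremum of $I(U^n;Z^n)$ over admissible random strategies. By Theorem~\ref{thm:main} and \eqref{eq:Rn}, $\mathcal C=[0,C]$ with $C=\sup_nV_n/n$. We will show that $V_{2n}>2V_n$ for every $n$. Then $C$ lies in no $\mathcal R_n$, and the proposition follows from \eqref{eq:sandwich}.

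Let $S$ be a pair of independent copies of an admissible random strategy $U^n$, played in consecutive blocks. Let $\mathbf Z$ be the observation over the $2n$ slots, so that $I(S;\mathbf Z)=2I(U^n;Z^n)$. Take $A$ and $A'$ uniform on $[-\sqrt{b/2},\sqrt{b/2}]$, independent of each other and of everything else. Modify the scheme as follows. If $E_n=b$, send $A$ in slot $n$. If in addition $E_{n+1}=0$, send $A'$ in slot $n+1$. The second copy is silent in that slot, because it assumes an empty battery. The modified strategy is causal, and it is admissible because $|A|^2+|A'|^2\le b$. Write $T=(S,A,A')$ and let $\tilde{\mathbf Z}$ be the new observation. The information carried by a slot containing $A$ or $A'$ is
\[
a=I(A;A+N_1)\ge h(A)-h(N_1)=\frac12\log\frac{b}{\pi e}.
\]

We compare the two schemes given each of the four equally likely values of $F=(E_n,E_{n+1})$. When $E_n=0$ they coincide. When $E_n=b$, let $J$ be the mutual information, given the value of $F$, between $S$ and the vector $\mathbf Z$ with $Y_n$ deleted. The original scheme conveys at most $J+c$, since slot $n$ has energy at most $b$ and fresh Gaussian noise. If $E_{n+1}=b$, the modified scheme conveys $J+a$. If $E_{n+1}=0$, it conveys $J+2a$, since slot $n+1$ previously held only noise. Therefore
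\[
I(T;\tilde{\mathbf Z}|F)\ge I(S;\mathbf Z|F)+\tfrac14(a-c)+\tfrac14(2a-c).
\]
Data processing and $H(F)=2$ give $V_{2n}\ge I(T;\tilde{\mathbf Z})\ge I(T;\tilde{\mathbf Z}|F)-2$. Independence of $S$ and $F$ gives $I(S;\mathbf Z|F)\ge I(S;\mathbf Z)$. Taking the supremum over $U^n$, and using $a>13.4$ and $c<15.01$, we obtain
\[
V_{2n}\ge2V_n+\tfrac34a-\tfrac12c-2>2V_n+\tfrac12 .
\]
This proves Proposition~\ref{prop:closure}. \hfill$\blacksquare$

\end{document}
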